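\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mb}{\mathbf 1}
\newcommand{\mr}{\mathcal R}
\newcommand{\W}{\mathcal W_1}
\newcommand{\e}{\varepsilon}

\title[Global propagation of chaos and finite-time collapse]{Alignment models with sharp vision sets and truncated noises: global propagation of chaos and finite-time collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Cucker--Smale particles with velocity dependent vision sets and a noise that vanishes at high speed. Choi and Salem proved propagation of chaos for regular vision sets while the kinetic density stays bounded, which is guaranteed only for a short time. We determine when this restriction can be removed. If the noise is positive below the maximal speed, chaos propagates for all times, for arbitrary Borel vision sets and without any density assumption. The law of $k$ trajectories then converges in total variation at the rate $k/N$, which is optimal in $N$. If the noise vanishes on an open set of admissible velocities, we construct, in every dimension, regular vision sets and smooth initial data for which chaos is lost in finite time.
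\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit $N\to\infty$ of the following variant of the Cucker--Smale model \cite{CuS}. The positions and velocities $Z^i=(X^i,V^i)\in\R^d\times\R^d$, $1\le i\le N$, satisfy
\begin{equation}\label{ps}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=F[\mu^N_t](Z^i_t)\,dt+\sqrt{2\sigma}\,\mr(V^i_t)\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Z^j_t}.
\end{equation}
The $B^i$ are independent Brownian motions, the initial data are independent with law $f_0$, and
\[
F[\mu](z)=\int\phi(z,z')\,\mu(dz'),\qquad \phi\big((x,v),(y,w)\big)=\mb_{K(v)}(y-x)\,(w-v).
\]
An individual with velocity $v$ thus aligns with those that it sees in the set $K(v)$. The function $\mr$ switches the noise off outside the ball $U=\{|v|<V_m\}$. The expected limit is the nonlinear process
\begin{equation}\label{nl}
dY_t=W_t\,dt,\qquad dW_t=F[f_t](Y_t,W_t)\,dt+\sqrt{2\sigma}\,\mr(W_t)\,dB_t,\qquad f_t=\mathcal L(Y_t,W_t),
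\end{equation}
whose marginals solve
\begin{equation}\label{pde}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(F[f]f)=\sigma\Delta_v(\mr^2f).
\end{equation}

Carrillo, Choi, Hauray and Salem \cite{CCHS} derived \eqref{pde} for $\sigma=0$, and Choi and Salem \cite[Theorem 2.3]{CS} did so for $\sigma>0$. Both results need geometric conditions on $K$, recalled below as {\bf(H1)}--{\bf(H2)}, and a solution with bounded density. When $K$ depends on $v$, the available bound on $\|f_t\|_{L^\infty}$ comes from a Riccati inequality, so such a solution is obtained only for a short time.

For nondegenerate noise, much is known about bounded measurable kernels. Jabin and Wang \cite{JW} introduced a relative entropy method, which also allows vanishing noise if the limit is regular enough. Girsanov's theorem gives well-posedness \cite{MV}, propagation of chaos \cite{L18}, and the rate $\sqrt{k/N}$ for $k$ particles in total variation \cite{Jab}. Lacker \cite{L23} obtained the optimal rate $k/N$ through a hierarchy of entropies. Later work treats non-constant elliptic diffusions \cite{GGP,JM}, non-pairwise interactions \cite{AL} and singular kinetic kernels \cite{HZZ}. The arguments of \cite{L18,Jab,L23} require the interaction, measured in units of the noise, to be bounded or to satisfy sub-Gaussian estimates. In \eqref{ps} this quotient contains the unbounded factor $1/\mr$.

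We prove two complementary results. The first assumes that $\mr$ is positive in $U$ and comparable to a radial nonincreasing function. It removes from the theorem of \cite{CS} the restriction on time, the conditions on $K$ and the boundedness of $f_0$, and it gives the rate $k/N$ in total variation on path space. The proof needs only a second moment of $1/\mr$. We decouple $k$ particles from the others and expand the resulting density to first order. Removing particles is the idea of the cavity method \cite{Tal}, and partial Girsanov transforms were used for qualitative propagation of chaos in \cite{JTT}. Here the expansion closes an inequality for the two-particle error, with no hierarchy.

The second result shows that, if the noise vanishes on an open subset of $U$, propagation of chaos can fail in finite time under all the hypotheses of \cite{CCHS,CS}. The time restriction in those papers therefore cannot be removed. For radial nonincreasing truncations, the two results give a necessary and sufficient condition for global propagation of chaos.

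{\bf Notations.-} We put $E=\R^d\times U$ and $S=\sqrt{2\sigma}\,\mr$. For $A\subset\R^d$, $A^{\e,+}$ is its closed $\e$-neighborhood and $|A|$ its Lebesgue measure. Constants $C$ may change from line to line and never depend on $N$ or $k$.

{\bf Organization of the paper.-} Section \ref{s2} contains the assumptions and the statements. Well-posedness is proved in Section \ref{s3}, and propagation of chaos in Section \ref{s4}. The counterexample is built in Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}.

\section{Preliminaries and main results}\label{s2}

\subsection{Distances}
We write $\|\mu-\nu\|=\sup_{|h|\le1}\int h\,d(\mu-\nu)$ for the total variation norm. For laws of trajectories, $\|\cdot\|_t$ is this norm after restriction to $[0,t]$. The Wasserstein distance of order one is denoted by $\W$. We use the following case of \cite[Theorem 1]{FG}.

\begin{proposition}\label{fg}
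Let $g$ be a probability measure on $\R^{2d}$ with a finite moment of order $q>1$, where $q\ne 2d/(2d-1)$. The empirical measure $\nu^N$ of $N$ independent samples of $g$ satisfies $\E\W(\nu^N,g)\le C\e_N$, where $C$ depends only on $d$, $q$ and a bound on that moment, and
\[
\e_N=N^{-(q-1)/q}+\begin{cases}N^{-1/2}\log(1+N)&\text{if }d=1,\\ N^{-1/(2d)}&\text{if }d\ge2.\end{cases}
\]
\end{proposition}

\subsection{Sensitivity regions and truncation}
We always assume that the graph $\{(x,v):x\in K(v)\}$ is a Borel set. The additional conditions of \cite{CCHS,CS} are the following.
\begin{itemize}
\item[{\bf(H1)}] The sets $K(v)$ are compact and uniformly bounded.
\item[{\bf(H2)}] There are closed sets $\Theta(v)\supset\partial K(v)$ and a constant $C$ such that, for all $v,w\in\R^d$ and $0<\e<1$,
\[
|\Theta(v)^{\e,+}|\le C\e,\qquad \big(K(v)\Delta K(w)\big)\cup\Theta(w)\subset\Theta(v)^{C|v-w|,+}.
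\]
\end{itemize}
In those papers \eqref{ps} is relaxed to an \emph{inclusion system}, which always has solutions. The factor $\mb_{K(V^i)}(X^j-X^i)$ is replaced by an adapted $\alpha^{ij}\in[0,1]$. It must equal $1$ when $(X^j-X^i,V^i)$ is interior to the graph of $K$, and $0$ when this point is outside the closure of the graph. Under {\bf(H2)}, the boundary of the graph is contained in the closed set $\{x\in\Theta(v)\}$; see \cite[Section 2]{CCHS}.

Our positive results use neither {\bf(H1)} nor {\bf(H2)}. They rely on the following condition.
\begin{itemize}
\item[{\bf(R)}] We have $\sigma>0$, $\mr$ is Lipschitz, and $c_0^{-1}r(|v|)\le\mr(v)\le c_0r(|v|)$ in $U$. Here $c_0\ge1$, and $r\in C^1([0,V_m])$ is nonincreasing, positive on $[0,V_m)$ and zero at $V_m$.
\end{itemize}
The order of vanishing is arbitrary, so smooth radial cut-offs are included. We set
\[
\Psi(v)=\exp\Big(\lambda\int_0^{|v|}\frac{s\,ds}{r(s)}\Big),\qquad \lambda=\frac{4\|r'\|_\infty}{V_m},\qquad m_0=\int_E\Psi(v)\,f_0(dx,dv).
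\]
In particular $m_0<\infty$ whenever the velocity support of $f_0$ is a compact subset of $U$.

\subsection{Main results}

\begin{theorem}\label{t1}
Assume {\bf(R)}, and let $f_0$ be a probability measure on $E$ with $m_0<\infty$. Then \eqref{ps} has a global weak solution, which is unique in law. Equation \eqref{nl} has a global weak solution, which is unique in law among solutions with $|W_t|\le V_m$. In both cases the velocities stay in $U$.
\end{theorem}

Let $P$ be the law of the nonlinear process, and $P^{N,k}$ the law of $(Z^1,\dots,Z^k)$.

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, for every $T>0$ there is a constant $C=C(d,\sigma,\mr,V_m,m_0,T)$, independent of $K$, with the following properties.
\begin{itemize}
\item[(i)] For all $1\le k\le N$,
\[
\|P^{N,k}-P^{\otimes k}\|_T\le C\,\frac kN .
\]
\item[(ii)] The particles can be coupled with $N$ independent nonlinear processes, with the same initial data, so that on average at most $C\sqrt N$ of the $N$ pairs of trajectories differ on $[0,T]$.
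\item[(iii)] If $f_0$ has a finite moment of order $q$ as in Proposition \ref{fg}, then $\sup_{t\le T}\E\W(\mu^N_t,f_t)\le C'\e_N$, where $C'$ also depends on $q$ and on that moment.
\end{itemize}
For each fixed $k\ge2$, the order $1/N$ in {\rm(i)} cannot be improved.
\end{theorem}

If {\bf(H2)} holds and $f_0$ has a density, the inclusion system and \eqref{ps} have the same solutions; see Remark \ref{incl}. Part (iii) is therefore the conclusion of \cite[Theorem 2.3]{CS}, now for all times.

\begin{remark}
The rate in \cite[Theorem 2.3]{CS} is printed with $d$ in place of the dimension $2d$ of the phase space, and has to be read as $\e_N$. Indeed, if $f_0$ is bounded, then $N$ balls of radius $cN^{-1/(2d)}$ carry at most half of its mass for small $c$. Hence $\W(\mu_0^N,f_0)\ge cN^{-1/(2d)}/2$.
\end{remark}

\begin{theorem}\label{t3}
Let $d\ge1$, and suppose that $\sigma\mr$ vanishes on a nonempty open set $O\subset U$. There exist $K$ satisfying {\bf(H1)}--{\bf(H2)}, a probability density $f_0\in C_c^\infty(\R^d\times O)$, a time $T>0$ and numbers $v_-<v_+$ with the following property. For any choice of solutions of the inclusion system, the first component of $N^{-1}\sum_iV^i_T$ converges in law to $\frac12\delta_{v_-}+\frac12\delta_{v_+}$. In particular, for every probability measure $g$ with a finite first moment,
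\[
\liminf_{N\to\infty}\E\W(\mu^N_T,g)\ge\tfrac12(v_+-v_-)>0 .
\]
\end{theorem}

For $\sigma=0$, the main theorem of \cite{CCHS} gives $\W(\mu^N_t,f_t)\le e^{Ct}\W(\mu_0^N,f_0)$ as long as a bounded weak solution of \eqref{pde} exists. For the smooth datum above, that solution therefore has a finite lifespan. Theorems \ref{t2} and \ref{t3} also yield the following dichotomy.

\begin{corollary}
Let $d\ge1$, $\sigma>0$ and $\mr(v)=r(|v|)$, where $r\in C^1([0,\infty))$ is nonincreasing and vanishes on $[V_m,\infty)$. Chaos propagates for all times, for every $K$ satisfying {\bf(H1)}--{\bf(H2)} and every bounded density $f_0$ with compact support in $E$, if and only if $r>0$ on $[0,V_m)$.
\end{corollary}

\begin{remark}
In \cite{CS}, $\mr$ has compact support in $U$, so Theorem \ref{t3} applies to every truncation allowed there. If that truncation is radial and nonincreasing, Theorem \ref{t2} applies with $V_m$ replaced by the radius of its support, and covers initial speeds bounded below that radius. The sets built for Theorem \ref{t3} are neither balls nor cones. We do not know whether chaos can be lost for the particular vision cones of \cite{CCHS,CS}.
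\end{remark}

\section{Interacting and nonlinear systems: Proof of Theorem \ref{t1}}\label{s3}

In this section and the next we assume {\bf(R)} and fix $T>0$.

\begin{lemma}\label{psi}
The function $\Psi$ is convex, of class $C^2$ in $U$, and tends to infinity at $\partial U$. There are constants $C$ and $c_1$ such that $S^{-2}\le C\Psi$ and $\frac12S^2\Delta\Psi\le c_1\Psi$. Moreover, for $z=(x,v)$ and $z'=(y,w)$ in $E$,
\begin{equation}\label{cvx}
\nabla\Psi(v)\cdot\phi(z,z')\le\Psi(w).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=e^{\lambda\Phi}$. We have
\[
\nabla\Phi=\frac vr,\qquad \nabla^2\Phi=\frac Ir+\frac{|r'|}{r^2}\frac{v\otimes v}{|v|}\ge0 .
\]
This gives the regularity and convexity, and also $r^2\Delta\Psi=(\lambda^2|v|^2+\lambda dr+\lambda|r'||v|)\Psi$. The function $\Psi$ diverges at $\partial U$ because $r(s)\le\|r'\|_\infty(V_m-s)$. The radial derivative of $\log(r^2\Psi)$ is $(\lambda s+2r')/r$, which is nonnegative for $s\ge V_m/2$. Hence $r^2\Psi$ is bounded below. Finally, convexity gives $\nabla\Psi(v)\cdot(w-v)\le\Psi(w)-\Psi(v)$, which implies \eqref{cvx}.
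\end{proof}

For a bounded Borel drift $\beta=(\beta_1,\dots,\beta_n)$, consider
\begin{equation}\label{gen}
dX^i=V^i\,dt,\qquad dV^i=\beta_i(t,Z^1,\dots,Z^n)\,dt+S(V^i)\,dB^i,\qquad \mathcal L(Z^1_0,\dots,Z_0^n)=f_0^{\otimes n}.
\end{equation}
Let $\tau_L$ be the first time at which $\sum_i\Psi(V^i)\ge L$. Before $\tau_L$, the functions $1/S(V^i)$ are bounded. The system with $\beta=0$ has Lipschitz coefficients. Girsanov's theorem therefore gives existence and uniqueness in law for \eqref{gen} up to $\tau_L$.

\begin{lemma}\label{gir}
Let $\mathbf P$ and $\mathbf Q$ be the laws of $E^n$-valued solutions of \eqref{gen} with drifts $\beta$ and $\beta'$. On $[0,t]$, the density of $\mathbf P$ with respect to $\mathbf Q$ is $\mathcal E_t=\exp(M_t-\frac12\langle M\rangle_t)$, where
\[
M_t=\sum_i\int_0^t\frac{\beta_i-\beta_i'}{S(V^i_s)}\cdot dB^i_s
\]
and the $B^i$ are the driving Brownian motions under $\mathbf Q$. If $A:=\E_{\mathbf Q}\langle M\rangle_t$ is finite, then
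\begin{equation}\label{key}
\E_{\mathbf Q}|\mathcal E_t-1-M_t|\le A,\qquad \|\mathbf P-\mathbf Q\|_t\le2\sqrt A .
\end{equation}
\end{lemma}

\begin{proof}
The formula holds up to $\tau_L$ by Girsanov's theorem. Every continuous $E^n$-valued path has $\tau_L>t$ for large $L$, so it holds on $[0,t]$.

The variable $\mathcal E_t-1-M_t$ has mean zero. Since $e^x\ge1+x$, it is at least $-\frac12\langle M\rangle_t$. Its $L^1$ norm is twice the mean of its negative part, and this proves the first bound. It follows that $\|\mathbf P-\mathbf Q\|_t\le\min(2,A+\sqrt A)\le2\sqrt A$.
\end{proof}

Put $m(t)=m_0e^{(1+c_1)t}$. We call a weakly continuous family $(g_t)_{t\le T}$ of probability measures on $E$ \emph{admissible} if $\int\Psi\,dg_t\le m(t)$ for all $t$.

\begin{lemma}\label{mom}
Let $g$ be admissible, let $0\le\chi\le1/n$, and take
\[
\beta_i=\chi\sum_{j\le n}\phi(Z^i,Z^j)+(1-n\chi)F[g_t](Z^i).
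\]
Then \eqref{gen} has a unique solution in law. It is exchangeable and $E^n$-valued, and $\E\Psi(V^i_t)\le m(t)$.
\end{lemma}

\begin{proof}
Let $y(t)=\E[n^{-1}\sum_i\Psi(V^i_{t\wedge\tau_L})]$. It\^o's formula and Lemma \ref{psi} give
\[
y(t)\le m_0+\int_0^t\big[(n\chi+c_1)y(s)+(1-n\chi)m(s)\big]\,ds .
\]
The function $m$ satisfies this relation with equality, so $y\le m$. Hence $\tau_L\le T$ with probability at most $nm(T)/L$. The stopped laws are consistent, so they extend uniquely to an $E^n$-valued solution. Uniqueness implies exchangeability, and Fatou's lemma gives the moment bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The choice $n=N$, $\chi=1/N$ settles \eqref{ps}. For \eqref{nl} we use a fixed point in total variation, as in \cite{MV,L18}. Let $\Gamma(g)$ be the family of marginals obtained in Lemma \ref{mom} with $n=1$ and $\chi=0$. It is admissible. Since $|F[g_s]-F[g'_s]|\le2V_m\|g_s-g'_s\|$, Lemmas \ref{psi}--\ref{mom} give
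\begin{equation}\label{pic}
\|\Gamma(g)_t-\Gamma(g')_t\|^2\le C\int_0^t\|g_s-g'_s\|^2\,ds .
\end{equation}
The Picard iterates starting from $g_t\equiv f_0$ thus converge in total variation, uniformly on $[0,T]$, to an admissible fixed point $f$.

Now take any solution with $|W_t|\le V_m$, and let $g_t$ be its marginals. Put $h(v)=V_m^2-|v|^2$. We have $S\le Ch$, and $-\nabla h(v)\cdot(w-v)\le h(v)$ for $|w|\le V_m$. The generator applied to $1/h$ is therefore at most $C/h$, so $W$ never reaches $\partial U$. Apply Lemma \ref{gir} with $\mathbf Q=P$, the law just constructed. This uses only the moment bound for $P$, and gives $\|g_t-f_t\|^2\le C\int_0^t\|g_s-f_s\|^2ds$. Hence $g=f$, and the two laws coincide. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{incl}
Assume {\bf(H2)} and let $f_0$ have a density. The estimate in Lemma \ref{mom} applies to any solution of the inclusion system. By Girsanov's theorem, its law is then absolutely continuous with respect to that of the system with $\beta=0$. Under the latter law the particles are independent. Each $X^j_t$ has a density, because $X_t^j-X_0^j$ depends only on $(V_0^j,B^j)$. Since $|\Theta(v)|=0$, the times at which $X^j-X^i\in\Theta(V^i)$ for some $i\ne j$ form a null set almost surely. The solution therefore solves \eqref{ps}.
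\end{remark}

\section{Propagation of chaos: Proof of Theorem \ref{t2}}\label{s4}

Fix $N$ and introduce the centered kernel
\[
\bar\phi_t(z,z')=\phi(z,z')-F[f_t](z),\qquad |\bar\phi_t|\le4V_m,\qquad\int\bar\phi_t(z,z')\,f_t(dz')=0 .
\]
For $1\le n\le N$, let $Q^n$ be the law given by Lemma \ref{mom} with $\chi=1/N$ and $g=f$. Its drift is
\[
\beta_i=F[f_t](Z^i)+\frac1N\sum_{j\le n}\bar\phi_t(Z^i,Z^j).
\]
In this system the $N-n$ missing particles are replaced by their mean field, and $Q^N$ is the law of \eqref{ps}. Let $Q^{n,k}$ be the marginal of the first $k$ trajectories, and set
\[
D(t)=\max\big\{\|Q^{n,k}-P^{\otimes k}\|_t:\ k\in\{1,2\},\ k\le n\le N\big\}.
\]
This function is nondecreasing and bounded by $2$.

\begin{lemma}\label{cav}
For $1\le k\le n\le N$ and $t\le T$,
\begin{align}
\|Q^n-P^{\otimes k}\otimes Q^{n-k}\|_t^2&\le Ck\Big(\frac1N+\int_0^tD\,ds\Big),\label{c1}\\
\|Q^{n,k}-P^{\otimes k}\|_t&\le Ck\Big(\frac1N+\Big(\int_0^tD^2\,ds\Big)^{1/2}\Big).\label{c2}
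\end{align}
When $n=k$, the factor $Q^0$ is omitted.
\end{lemma}

\begin{proof}
We apply Lemma \ref{gir} with $\mathbf P=Q^n$ and $\mathbf Q=P^{\otimes k}\otimes Q^{n-k}$. All expectations are taken under $\mathbf Q$. The martingale is $M=M'+M''$, where
\[
M'_t=\frac1N\sum_{i\le k}\int_0^t\frac{\sum_{j\le n}\bar\phi_s(Z^i_s,Z^j_s)}{S(V^i_s)}\cdot dB^i_s,\qquad
M''_t=\frac1N\sum_{j>k}\int_0^t\frac{\sum_{i\le k}\bar\phi_s(Z^j_s,Z^i_s)}{S(V^j_s)}\cdot dB^j_s .
\]
By Lemmas \ref{psi} and \ref{mom}, $\E S(V^i_s)^{-2}\le C$ for all $i\le n$ and $s\le T$.

$\diamond$ {\bf Step A: Quadratic variation.-} Fix $l\le n$ and condition on $Z^l_s$. The variables $\bar\phi_s(Z^l_s,Z^i_s)$ with $i\le k$ and $i\ne l$ are then independent, bounded and centered. The possible diagonal term is bounded. Hence
\begin{equation}\label{small}
\E\Big[S(V^l_s)^{-2}\Big|\sum_{i\le k}\bar\phi_s(Z^l_s,Z^i_s)\Big|^2\Big]\le Ck .
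\end{equation}
In particular $\E\langle M''\rangle_t\le Ck/N$.

Next fix $z\in E$. For distinct $j,j'>k$, the bounded function $\bar\phi_s(z,Z^j_s)\cdot\bar\phi_s(z,Z^{j'}_s)$ would have mean zero if the two trajectories had law $P^{\otimes2}$. Their actual law is $Q^{n-k,2}$, so
\[
\E\Big|\sum_{j>k}\bar\phi_s(z,Z^j_s)\Big|^2\le CN+CN^2D(s).
\]
For $i\le k$, the variable $Z^i_s$ is independent of these particles. We may therefore put $z=Z^i_s$ and insert the weight $S(V^i_s)^{-2}$. Together with \eqref{small}, this yields
\begin{equation}\label{qv}
\E\langle M\rangle_t\le Ck\Big(\frac1N+\int_0^tD\,ds\Big),
\end{equation}
and \eqref{c1} follows from \eqref{key}.

$\diamond$ {\bf Step B: The linear term.-} Let $\mathcal G$ be generated by $Z^1,\dots,Z^k$ on $[0,t]$. The two blocks of particles are independent. Hence $B^{k+1},\dots,B^n$ remain Brownian motions when $\mathcal G$ is added to the filtration, and $\E[M''_t|\mathcal G]=0$. In $M'$ we integrate out the second block by the stochastic Fubini theorem. If $q_s$ denotes the common law of the $Z^j_s$ with $j>k$, then
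\[
\E[M'_t|\mathcal G]=\frac1N\sum_{i\le k}\int_0^t\frac{\sum_{j\le k}\bar\phi_s(Z^i_s,Z^j_s)+(n-k)\int\bar\phi_s(Z^i_s,z')\,q_s(dz')}{S(V^i_s)}\cdot dB^i_s .
\]
The integral against $q_s$ is bounded by $4V_mD(s)$. By \eqref{small} and It\^o's isometry,
\begin{equation}\label{lin}
\E\big|\E[M_t|\mathcal G]\big|^2\le C\frac{k^2}{N^2}+Ck\int_0^tD^2\,ds .
\end{equation}

$\diamond$ {\bf Step C: Conclusion.-} On $[0,t]$, the density of $Q^{n,k}$ with respect to $P^{\otimes k}$ is $\E[\mathcal E_t|\mathcal G]$. The first bound in \eqref{key} gives
\[
\|Q^{n,k}-P^{\otimes k}\|_t\le\E\langle M\rangle_t+\E\big|\E[M_t|\mathcal G]\big| .
\]
Now \eqref{qv}, \eqref{lin} and the Cauchy--Schwarz inequality imply \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Taking $k=1,2$ in \eqref{c2}, we get $D(t)^2\le CN^{-2}+C\int_0^tD^2ds$. Gronwall's lemma gives $D(T)\le C/N$. We then use \eqref{c2} with $n=N$ and arbitrary $k$.

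(ii) We use the sequential coupling of Marton \cite{Mar}. Let $\pi_i$ be the conditional law, under $Q^N$, of the trajectory $Z^i$ on $[0,T]$ given all initial data and the trajectories $Z^1,\dots,Z^{i-1}$. Let $\mathbf Q_i$ be the law under which particle $i$ has law $P$, and the others are independent of it with law $Q^{N-1}$. Under $\mathbf Q_i$ the corresponding conditional law is $P(\cdot\,|Z^i_0)$.

For probability measures $\mu,\mu'$ and kernels $\pi,\pi'$, the triangle inequality gives $\int\|\pi-\pi'\|\,d\mu\le2\|\mu\otimes\pi-\mu'\otimes\pi'\|$. By exchangeability and \eqref{c1},
\[
\E\big\|\pi_i-P(\cdot\,|Z^i_0)\big\|_T\le2\|Q^N-\mathbf Q_i\|_T\le CN^{-1/2}.
\]
Draw the initial data. Then, for $i=1,\dots,N$ in turn, draw $(Z^i,\bar Z^i)$ from a maximal coupling of $\pi_i$ and $P(\cdot\,|Z^i_0)$. The $Z^i$ have joint law $Q^N$, the $\bar Z^i$ are independent with law $P$, and $\mathbb P(Z^i\ne\bar Z^i)\le CN^{-1/2}$.

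(iii) Two trajectories with the same initial datum stay within distance $2V_m(1+T)$ on $[0,T]$. If $\nu^N_t$ is the empirical measure of the $\bar Z^i_t$, then (ii) gives $\E\W(\mu^N_t,\nu^N_t)\le CN^{-1/2}$. Since $|Y_t|\le|Y_0|+V_mT$, Proposition \ref{fg} applies to $f_t$ uniformly in $t\le T$.

To prove optimality, take a density $f_0$ with compact support in $E$. Let $K$ be a fixed ball so large that all particles see each other up to time $T$. The mean velocity $\bar v$ is conserved in expectation, both in \eqref{ps} and in \eqref{nl}. Put
\[
a(t)=\E\big[(V^1_t-\bar v)\cdot(V^2_t-\bar v)\big],\qquad u(t)=\E|V^1_t-V^2_t|^2 .
\]
It\^o's formula and exchangeability give $a'=u/N$ and $u'\ge-2u$. Hence $a(T)\ge u(0)(1-e^{-2T})/(2N)$, with $u(0)>0$. The same bounded test function has mean zero under $P^{\otimes2}$, so $\|P^{N,k}-P^{\otimes k}\|_T\ge c/N$ for all $k\ge2$.
\end{proof}

\section{Collapse and loss of chaos: Proof of Theorem \ref{t3}}\label{s5}

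We first work with $d=1$ and without noise, and write particle indices as subscripts. The inclusion system reads
\begin{equation}\label{det}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_j\alpha^{ij}\,\frac{d}{dt}(X_j-X_i).
\end{equation}
The convex hull of the velocities does not grow. We divide the particles into groups $I_1,I_2,I_3$ with masses $m_a=|I_a|/N$, and we set
\[
(u_1,u_2,u_3)=(0,1,3),\qquad T=1/10,\qquad \beta=1/100 .
\]

\begin{proposition}\label{col}
There exist $K$ satisfying {\bf(H1)}--{\bf(H2)}, numbers $\ell_0,\e_0>0$ and velocities $\eta^\infty_a$ with the following property. Let $N$ be arbitrary, and consider any solution of \eqref{det} such that
\[
|m_a-\tfrac13|\le\e_0,\qquad |X_i(0)-u_a|\le\ell_0,\qquad|V_i(0)-u_a|\le\ell_0\qquad(i\in I_a,\ a=1,2,3).
\]
Then, at some time $t_*<T$, each group occupies a single point of the phase space. If $m_3\ne1/3$, then
\begin{equation}\label{out}
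\frac1N\sum_iV_i(T)=\sum_am_a\eta_a^\infty+m_1m_3\beta\big(1+\mb_{\{m_3>1/3\}}\big).
\end{equation}
\end{proposition}

The graph of $K$ will consist mainly of small parallelograms, which we call gates. In each of infinitely many stages, the gates divide the size of the groups by $8$. A particle locates itself by comparing the times at which the two other groups reach their gates. This information is stored in its velocity, amplified, and used to correct its position. The analysis of the switching lines is in the spirit of the theory of sliding modes \cite{Fil}.

\subsection{The vision sets}
Put $\delta=1/200$, and let $\kappa\ge1000$ be a large absolute constant. After fixing $\kappa$, we choose an integer $n_0$ large and $\e_0$ small. The symbol $o(1)$ refers to the limit $n_0\to\infty$, $\e_0\to0$. It is uniform in $N$, in the stage and in the solution. The constants in $O(1/\kappa)$ are absolute.

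Stage $n\ge n_0$ occupies a time interval $[t_n,t_{n+1}]$, with $t_{n_0}=0$, and uses the scales
\[
\tau=2^{-n},\qquad\nu=\tau^2,\qquad\ell=\tau^3 .
\]
We take $\ell_0=8^{-n_0}$. Together with the gates we define reference trajectories $\xi_a$, with velocities $\eta_a=\dot\xi_a$ and $\xi_a(0)=\eta_a(0)=u_a$. They depend neither on $N$ nor on the solution.

In each stage we steer group $1$, then group $2$, then group $3$. While group $a$ is steered, $b$ denotes the group for which $|u_b-u_a|$ is largest, and $c$ the remaining one. For $a=3$, all formulas are to be read after the reflection $(x,v)\mapsto(-x,-v)$. With $w_e=u_e-u_a$, we then have
\begin{equation}\label{ws}
(w_b,w_c)\in\{(3,1),\,(2,-1),\,(3,2)\}.
\end{equation}

Steering a group consists of $800$ repetitions of the cycle
\[
\text{reset},\quad\text{reading},\quad\text{amplification},\quad\text{coasting},\quad\text{reset}.
\]
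Each operation is preceded and followed by a pause of duration $\nu$. For an operation starting at time $t_0$, put $\eta^0=\eta_a(t_0-)$. For $e\in\{b,c\}$ and compact intervals $J$ and $H$, define the gate
\[
G_e(J,H)=\big\{(x,v):\ s:=x-(\xi_e-\xi_a)(t_0)\in J,\ \ v-\eta^0-s/\kappa\in H\big\}.
\]
The reference velocities are constant except as stated in the following list.
\begin{itemize}
\item \emph{Reset.} The gate is $G_b([0,\tau],[-2\nu,0])$. With $s(t)=(\xi_b-\xi_a)(t)-(\xi_b-\xi_a)(t_0)$, we impose $\eta_a(t)=\eta^0+s(t)/\kappa$ until $s(t)=\tau$.
\item \emph{Reading.} The gates are $G_b(\ell w_b[0,120],\ell[-300,300])$ and $G_c(\ell w_c[0,120],\ell[-300,30])$. The velocity $\eta_a$ jumps instantly by $\ell\big(40w_b+30w_c/(w_b+w_c)\big)>0$.
\item \emph{Amplification.} The gate is $G_b([0,\rho],[0,\rho])$, where $\rho=6\delta\nu$. The velocity $\eta_a$ jumps instantly by $\delta\nu$.
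\item \emph{Coasting.} There is no gate, and the duration is $\tau$.
\end{itemize}
A stage lasts $O(\tau)$. Each $\eta_a$ is monotone, and changes during the stage by at least $\tau/\kappa$ and at most $O(\tau)$. Thus $t_n\uparrow t_\infty=o(1)$, and $\xi_a,\eta_a=u_a+o(1)$ have limits $\xi_a^\infty,\eta_a^\infty$ at $t_\infty$. We write $x_{ae}=\xi^\infty_e-\xi^\infty_a$.

We add two final gates. In the coordinates $s=x-x_{13}$ and $y=v-\eta_1^\infty$, they are
\begin{align*}
G'&=\{\beta\le s\le2\beta,\ \ |y-s/\kappa|\le\beta\},\\
G''&=\{3\beta\le s\le4\beta,\ \ 0\le y-\beta/3-(s-3\beta)/\kappa\le\beta\}.
\end{align*}
The graph of $K$ is the union of all the gates and of $[10,11]\times\R$. The last piece only ensures that $K(v)$ is nonempty.

\begin{lemma}
The map $K$ satisfies {\bf(H1)}--{\bf(H2)}.
\end{lemma}

\begin{proof}
The slice of a gate at velocity $v$ is empty or is an interval whose endpoints are $\kappa$-Lipschitz in $v$. Every boundary point of a gate is an endpoint of its slice.

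A gate of stage $n$, built for the pair $(a,e)$, lies in the region
\[
|x-x_{ae}|\le C\tau,\qquad\tau/C\le|v-\eta_a^\infty|\le C\tau ,
\]
where $C$ is independent of $n$. For the lower bound, note that the velocities in the gate exceed $\eta_a(t_{n+1})$ by at most $O(\nu)$, while the next stage increases $\eta_a$ by at least $\tau/(2\kappa)$. We can therefore extend the two endpoint functions to $\R$, with a Lipschitz constant independent of $n$, so that they equal $x_{ae}$ unless $\tau/(2C)\le|v-\eta_a^\infty|\le2C\tau$. The endpoint functions of $G'$ and $G''$ are extended by constants.

Let $\Theta(v)$ consist of $10$, $11$, the points $x_{ae}$ and the values at $v$ of all these functions. Every stage has the same number of gates, and each $v$ belongs to boundedly many of the dyadic bands above. Hence $\Theta(v)$ has bounded cardinality, and $K(v)$ is a finite union of compact intervals in $[-11,11]$ with endpoints in $\Theta(v)$. The uniform Lipschitz bound gives $\Theta(w)\subset\Theta(v)^{C|v-w|,+}$. Finally, if $x\in K(v)\Delta K(w)$, the segment from $(x,v)$ to $(x,w)$ meets the boundary of a gate. So $x\in\Theta(v')$ for some $v'$ between $v$ and $w$, and $x\in\Theta(v)^{C|v-w|,+}$.
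\end{proof}

\subsection{Effect of the operations}
During stage $n$ we put $p_i=(X_i-\xi_a)/\ell$ for $i\in I_a$, and we let $\bar p_a$ be the average of $p_i$ over $I_a$.

We first check that different operations do not interfere. Up to time $T$, the relative position of a pair in $I_a\times I_e$ stays within $1/2$ of $u_e-u_a$. These differences are distinct nonzero integers for the six pairs with $a\ne e$, and they vanish for $a=e$. A pair can therefore meet only the gates built for $(a,e)$. For $a\ne e$, the function $\xi_e-\xi_a$ is monotone with speed at least $1/2$. It sweeps the $x$-range of a gate during the corresponding operation and the first half of the next pause. Since $\ell=o(\nu)$, we obtain the following facts as long as all $|p_i|\le3$:
\begin{itemize}
\item only the gates of the current operation can be met, so the groups that are not being steered move freely;
\item each pair crosses the $x$-range of its gate completely between the start of the preceding pause and the end of the following one.
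\end{itemize}
From now on, an operation includes its two pauses.

When group $a$ is steered, define
\[
p^*=\frac{w_b\bar p_c-w_c\bar p_b}{w_b-w_c},\qquad\gamma=\frac{w_b-w_c}{3(w_b+w_c)}\in[1/15,1].
\]
Thus $p^*$ is the value at $u_a$ of the affine function which equals $\bar p_b$ at $u_b$ and $\bar p_c$ at $u_c$.

\begin{lemma}\label{ops}
Suppose that an operation on group $a$ starts with $|p_j|\le5/2$ for all $j$, and with $|V_j-\eta_e|\le\ell$ for $j\in I_e$, $e\ne a$. For $i\in I_a$, let $\Delta_i=V_i-\eta_a$.
\begin{itemize}
\item[(a)] If all $|\Delta_i|\le\nu$ before a reset, then all $|\Delta_i|\le12\ell/\kappa$ after it.
\item[(b)] If all $|\Delta_i|\le12\ell/\kappa$ before a reading, then after it
\[
\Delta_i=\ell\big(-\gamma(p_i-p^*)+O(1/\kappa)+o(1)\big).
\]
\item[(c)] If the conclusion of {\rm(b)} holds before an amplification, then after it $\Delta_i=\nu(-\delta\omega_i+o(1))$. Here $|\omega_i|\le1$, and $\omega_i=\operatorname{sign}(p_i-p^*)$ whenever $|p_i-p^*|\ge\delta$.
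\end{itemize}
In all three cases, every $p_j$ changes by $o(1)$ during the operation.
\end{lemma}

\begin{proof}
We argue up to the first time at which some $|p_j|$ equals $3$. The estimates show that all $p_j$ change by $o(1)$, so this time is not reached. For the free groups, the change is $O(\tau)$. Fix $i\in I_a$, and let $s_j$ be the coordinate $s$ of $X_j-X_i$ in the relevant gate. For $j\in I_e$ we have $\dot s_j=V_j-V_i=w_e+o(1)$.

$\diamond$ {\bf Reset.-} We have $|s_j-s|\le6\ell$ for $j\in I_b$, where $s=s(t)$ is the reference coordinate. Nothing happens before $s=-6\ell$, and $\Delta_i$ changes by $O(\ell)$ while $|s|\le6\ell$. So $|\Delta_i|\le3\nu/2$ when $s=6\ell$. For $6\ell<s<\tau-6\ell$, we have $0<s_j<\tau$ and
\[
V_i-\eta^0-s_j/\kappa=\Delta_i-(s_j-s)/\kappa .
\]
If $\Delta_i>6\ell/\kappa$, every pair is outside the gate, and $\dot\Delta_i=-\dot s/\kappa\le-1/\kappa$. If $-7\nu/4<\Delta_i<-6\ell/\kappa$, every pair with $j\in I_b$ is interior to it, and $\dot\Delta_i=(m_b-1/\kappa)w_b+o(1)\ge1/2$. Within a time $2\kappa\nu=o(\tau)$ we thus reach $|\Delta_i|\le6\ell/\kappa$, and this bound persists until $s=\tau-6\ell$.

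At that moment $V_i-\eta^0\in[(\tau-12\ell)/\kappa,\tau/\kappa]$. Afterwards $V_i$ is nondecreasing and cannot exceed $\eta^0+\tau/\kappa$, the largest velocity in the gate. This proves (a). Moreover $\int|\Delta_i|\,dt=O(\kappa\nu^2+\tau\ell)=o(\ell)$.

$\diamond$ {\bf Reading.-} Use the variables $\theta=(t-t_0)/\ell$ and $y=(V_i-\eta^0)/\ell$, with the $p_j$ evaluated at $t_0$. For $j\in I_e$ and bounded $\theta$,
\[
s_j/\ell=w_e(\theta-\theta_j)+o(1),\qquad\theta_j=(p_i-p_j)/w_e\in[-6,6].
\]
The pair is therefore in the $x$-range of its gate from time $\theta_j+o(1)$ to time $\theta_j+120+o(1)$. Also
\[
\frac{dy}{d\theta}=\frac{w_b}N\sum_{j\in I_b}\alpha^{ij}+\frac{w_c}N\sum_{j\in I_c}\alpha^{ij}+o(1).
\]
Initially $y=O(1/\kappa)$, so \eqref{ws} gives $|y|\le202$ throughout. In the gates $|s_j|/(\kappa\ell)\le360/\kappa$. Thus the only slanted side that can be met is the top of the $c$-gate, which lies in the band $|y-30|\le360/\kappa$.

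For $\theta\le7$ we have $|y|\le23$. For $7\le\theta\le113$, all pairs with $j\in I_b\cup I_c$ are in the $x$-ranges of their gates. Whatever the values of $\alpha^{ij}$ for $j\in I_c$, we then have
\[
dy/d\theta\ge\tfrac13\min(w_b,w_b+w_c)-o(1)\ge\tfrac14 .
\]
Let $\bar\theta_e$ be the average of $\theta_j$ over $I_e$. From $\theta=7$ until the band is reached,
\[
y=\tfrac13w_b(\theta-\bar\theta_b)+\tfrac13w_c(\theta-\bar\theta_c)+O(1/\kappa)+o(1).
\]
Hence $y$ crosses the band once, at times $\theta_*+O(1/\kappa)+o(1)$, where
\[
\theta_*=\frac{90+w_b\bar\theta_b+w_c\bar\theta_c}{w_b+w_c}\in[15,102].
\]
After this crossing, $y$ is nondecreasing and the $c$-gate is inactive. Adding the contributions of the two groups, we find the final value
\begin{align*}
y&=40w_b+\tfrac13w_c(\theta_*-\bar\theta_c)+O(1/\kappa)+o(1)\\
&=40w_b+\frac{30w_c}{w_b+w_c}+\frac{w_bw_c(\bar\theta_b-\bar\theta_c)}{3(w_b+w_c)}+O(1/\kappa)+o(1).
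\end{align*}
The first two terms give the jump of $\eta_a$. Since $w_bw_c(\bar\theta_b-\bar\theta_c)=-(w_b-w_c)(p_i-p^*)$, this proves (b). The change of position is $O(\ell\nu)$.

$\diamond$ {\bf Amplification.-} By \eqref{det}, $V_i$ increases by an amount between $0$ and $m_b\rho=(2\delta+o(1))\nu$. Since $V_i-\eta^0=O(\ell)$ initially, the formula in (c) holds with some $|\omega_i|\le1$. The change of position is $O(\nu^2)=o(\ell)$.

Take $\kappa$ so large that the error $O(1/\kappa)$ in (b) is less than $\gamma\delta/4$, and that $6/\kappa<\gamma\delta/2$. If $p_i-p^*\ge\delta$, then $V_i<\eta^0$. The gate is never met, and we may take $\omega_i=1$.

If $p_i-p^*\le-\delta$, then $V_i-\eta^0>6\ell/\kappa$. When $\min_{j\in I_b}s_j$ reaches $0$, we have $\max_{j\in I_b}s_j\le6\ell$. All the quantities $V_i-\eta^0-s_j/\kappa$ are then positive. They remain below $m_b\rho+O(\ell)<\rho$. As long as they are positive and $\max_js_j<\rho$, all these pairs are interior to the gate, so the quantities increase at the rate $(m_b-1/\kappa)w_b+o(1)>0$. The pairs therefore stay inside until $\max_js_j=\rho$. Hence $V_i$ gains at least $m_b(\rho-12\ell)$, and we may take $\omega_i=-1$.
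\end{proof}

\begin{lemma}\label{stage}
Suppose that $|X_i(t_n)-\xi_a(t_n)|\le\ell$ and $|V_i(t_n)-\eta_a(t_n)|\le\ell$ for all $a$ and $i\in I_a$. Then there are $h,h'\in[-2\ell,2\ell]$ such that the shifted solution $(X_i(\cdot+h)-h',V_i(\cdot+h))$ satisfies the same bounds at $t_{n+1}$, with $\ell/8$ in place of $\ell$.
\end{lemma}

\begin{proof}
Since $\nu\tau=\ell$, coasting changes $p_i$ by $-\delta\omega_i+o(1)$ for $i\in I_a$. By Lemma \ref{ops}, a full cycle has the same effect, and it changes $p^*$ and the other $p_j$ by $o(1)$. Thus one cycle replaces $|p_i-p^*|$ by a number not exceeding
\[
\max\big(|p_i-p^*|-\delta,\,2\delta\big)+o(1).
\]
If $|p_i-p^*|\le4$ initially, then $|p_i-p^*|\le2\delta+o(1)$ after $800$ cycles. Meanwhile $p_i$ stays, up to $o(1)$, in the convex hull of its initial value and $[p^*-2\delta,p^*+2\delta]$.

Let $\Lambda(u)=\lambda_0+\lambda_1u$ be the affine function with $\Lambda(1)=\bar p_2$ and $\Lambda(3)=\bar p_3$ at time $t_n$. Then $|\lambda_1|\le1$, $|\lambda_0|\le2$ and $|\Lambda(u_a)|\le2$. The three successive targets $p^*$ are
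\[
\tfrac12(3\bar p_2-\bar p_3),\qquad\tfrac13(2\bar p_1+\bar p_3),\qquad3\bar p_2-2\bar p_1 .
\]
Consequently group $1$ ends within $3\delta$ of $\Lambda(u_1)$, group $2$ within $5\delta$ of $\Lambda(u_2)$, and group $3$ within $24\delta$ of $\Lambda(u_3)$. Inductively, all $|p_i|$ stay below $5/2$. Each group also ends with a reset. These two facts justify the successive uses of Lemma \ref{ops}.

The motion is free on $[t_{n+1}-\ell,t_{n+1}+\ell]$. With $h=-\ell\lambda_1$ and $h'=\ell\lambda_0$, we get for $i\in I_a$
\[
X_i(t_{n+1}+h)-h'-\xi_a(t_{n+1})=\ell\big(p_i(t_{n+1})-\Lambda(u_a)+o(1)\big).
\]
We conclude because $24\delta<1/8$ and $12/\kappa<1/8$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{col}]
System \eqref{det} is invariant under translations in time and in space, so Lemma \ref{stage} can be iterated. The shifts are summable. By continuity, there are $t_*=o(1)$ and $x_*\in\R$ such that
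\[
X_i(t_*)=\xi_a^\infty+x_*,\qquad V_i(t_*)=\eta_a^\infty\qquad(i\in I_a).
\]
After $t_*$, the relative positions move past the points $x_{ae}$ and away from the gates of all stages. Groups $2$ and $3$ move freely up to time $T$. A particle of group $1$ can only meet $G'$ and $G''$, and it does so with all particles of group $3$ simultaneously.

Inside either gate, \eqref{det} reads $dy/ds=m_3$. The particle leaves $G'$ with $y=m_3\beta$. If $m_3<1/3$, it passes strictly below $G''$. If $m_3>1/3$, it enters $G''$ strictly between the two slanted sides. Since $1/\kappa<m_3<1/2$, it stays inside until $s=4\beta$, and gains $m_3\beta$ again. All this happens before time $T$, and \eqref{out} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $d=1$ and $\sigma=0$. Choose a smooth density $f_0$ supported in the three squares of Proposition \ref{col}, with mass $1/3$ in each. Then $m_a\to1/3$ in probability. By the central limit theorem, the events $\{m_3>1/3\}$ and $\{m_3<1/3\}$ both have probability tending to $1/2$. Formula \eqref{out} gives the result, with $v_-=\frac13\sum_a\eta_a^\infty+\beta/9$ and $v_+=v_-+\beta/9$.

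For $d\ge2$, let $K_1$ and $\Theta_1$ be the sets just constructed, and put $Q=[-2,2]^{d-1}$. Define
\[
K(v)=K_1(v_1)\times Q,\qquad\Theta(v)=\big(\Theta_1(v_1)\times Q\big)\cup\big([-11,11]\times\partial Q\big).
\]
Then {\bf(H1)}--{\bf(H2)} hold. Multiply $f_0$ by a smooth density in the remaining position and velocity coordinates, supported in $[-1/2,1/2]^{2d-2}$. Up to time $T$, the corresponding relative positions stay in the interior of $Q$. The first coordinates therefore solve \eqref{det}.

Finally, pick $v_0\in O$ and a small $\lambda>0$. The change of variables $(x,v)\mapsto(v_0t+\lambda x,v_0+\lambda v)$ maps noiseless solutions for $K$ to noiseless solutions for the sets $\lambda K((\cdot-v_0)/\lambda)$, which again satisfy {\bf(H1)}--{\bf(H2)}. For small $\lambda$, the initial velocities lie in a compact convex subset of $O$. As long as the velocities are in $O$, the noise is absent and their convex hull does not grow. They therefore never leave $O$, and every solution of the stochastic inclusion system is a noiseless one.

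The lower bound on $\E\W(\mu^N_T,g)$ follows by testing against the $1$-Lipschitz function $(x,v)\mapsto v_1$.
\end{proof}

\end{document}
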